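\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large \bf Unitarity at imaginary impact parameter\\ and the Orear law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Prelude.}

A collision at impact parameter $b$ is inelastic with probability $G(b)\le 1$. This paper starts from the observation that the inequality survives when $b$ is made imaginary, for as long as the elastic amplitude can be continued there. The real part of the amplitude cannot spoil it. This fact turns out to decide how fast elastic scattering may fall outside the diffraction cone.

\begin{abstract}
The exponential (Orear) decrease of elastic scattering has been derived from unitarity either for a purely imaginary amplitude or after linearization. The linearized theory needs a large negative real part to fit LHC data. Here the full nonlinear condition is treated with an arbitrary real part. For an overlap function concentrated in the cone, the Orear slope cannot exceed the first value $a_*$ beyond which $G(ia)>1$. Every slope up to $a_*$ occurs, with every phase of the tail, so unitarity does not require the large real part. The smallest possible elastic cross section at transferred momenta above $Q$ is $\exp(-4a_*Q+o(Q))$. The lower bounds have exact finite-energy forms that use no analyticity assumption. If the overlap function is non-negative, the slope must vanish as the proton centre becomes black.
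\end{abstract}

\section{Introduction}

Dremin \cite{drem} describes two features of elastic $pp$ scattering at the LHC. The centre of the interaction region is almost black. Beyond the diffraction cone the amplitude follows the Orear law $e^{-a\sqrt{|t|}}$ \cite{orear}. He explains this law by a linearized unitarity equation. Its solution fits the data only if the ratio of real to imaginary parts in the Orear region is about $-2$. Most models disagree with this value, and the discrepancy is left open in \cite{drem}.

We determine which slopes and phases the exact unitarity condition allows for a given overlap function. Section 2 fixes the notation. Section 3 reviews earlier work and states five results, which are proved in Sections 4--8. As in \cite{drem}, spin is neglected.

\section{The main relations}

Regard the directions of motion in the centre of mass system as a sphere of radius $p$, the momentum. The distance from the forward direction is $q=p\theta$, which is $\sqrt{|t|}$ at small angles. The area element is $d^2q=p^2d\Omega$. For the amplitude $A$ with $d\sigma/d\Omega=|A|^2/64\pi^2s$, put $f=A/(32\pi^2p\sqrt s)$. The unitarity condition reads
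\begin{equation}
{\rm Im}f=f*\bar f+\varphi . \label{unit}
\end{equation}
The star denotes convolution on the sphere, and $\varphi$ is the overlap function \cite{hove} in this normalization. Let $h_l$ and $\varphi_l$ be the integrals of $f$ and $\varphi$ with $P_l(\cos\theta)\,d^2q$, and let $S_l=1+2ih_l$. Then
\begin{equation}
|S_l|^2=1-4\varphi_l\le1 . \label{pw}
\end{equation}
The inelastic cross section and the elastic cross section beyond $Q$ are
\begin{equation}
\sigma_{in}=16\pi^2\varphi(0),\qquad \sigma(Q)=16\pi^2\int_{q>Q}|f|^2d^2q .
\end{equation}
We always assume that $\sigma_{in}$ and $\sigma_{el}=\sigma(0)$ are finite.

In the high-energy form, denoted by $p=\infty$, the sphere becomes a plane and
\begin{equation}
h(b)=\int fJ_0(qb)\,d^2q,\qquad G(b)=4\int\varphi J_0(qb)\,d^2q,\qquad S=1+2ih .
\end{equation}
Eq.~(\ref{unit}) then means $|S(b)|^2=1-G(b)$ for real $b$. Any square integrable $f(q)$ obeying it is called a {\it solution}. Its {\it slope} is the supremum of the $a\ge0$ for which
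\begin{equation}
N(a)=\int|f|e^{aq}d^2q
\end{equation}
is finite. The slope is zero if there is no such $a$.

We call $G$ {\it narrow} if
\begin{itemize}
\item it is an even entire function of $b$, with $0\le G<1$ for real $b$;
\item it decreases faster than any power of $|b|$ in every strip $|{\rm Im}\,b|\le c$.
\end{itemize}
Then $\varphi$ falls faster than any exponential, by Eq.~(\ref{shift}) below. This makes precise the usual assumption that the overlap function is negligible outside the cone. For a narrow $G$ define
\begin{equation}
a_*=\inf\{a>0:\ G(ia)>1\},\qquad G(ia)=4\int\varphi(q)I_0(aq)\,d^2q . \label{astar}
\end{equation}
We put $a_*=\infty$ if the set is empty.

At finite $p$ the role of $I_0(aq)$ is played by the conical function
\begin{equation}
w_a(q)=P_{-1/2+iap}(\cos\theta)=\frac2\pi\int_0^\theta\frac{\cosh(apu)\,du}{\sqrt{2(\cos u-\cos\theta)}} .
\end{equation}
The integral is Mehler's formula \cite{dlmf}. For $\theta\le\pi/2$ the expression under the root lies between $(2/\pi)^2(\theta^2-u^2)$ and $\theta^2-u^2$. Therefore
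\begin{equation}
1\le I_0(aq)\le w_a(q)\le\frac\pi2e^{aq},\qquad q\le\pi p/2 . \label{wb}
\end{equation}
Take two points at distances $q_1,q_2$ from the forward direction, and let $q_{12}$ be their mutual distance. The addition theorem \cite{dlmf} gives the average over their relative azimuth:
\begin{equation}
\langle w_a(q_{12})\rangle=w_a(q_1)w_a(q_2),\qquad q_1+q_2<\pi p . \label{add}
\end{equation}
Both relations also hold at $p=\infty$ with $w_a=I_0(aq)$. The truncated version of $G(ia)$ is
\begin{equation}
G_L(ia)=4\int_{q\le L}\varphi\,w_a\,d^2q .
\end{equation}

\section{What is known and what is new?}

For a purely imaginary amplitude one has $S=\sqrt{1-G}$. With a Gaussian overlap function this gives an Orear tail, as found by Amati, Cini and Stanghellini \cite{acs} and by Cottingham and Peierls \cite{cp}.

The same setting with general $\varphi\ge0$ is the inequality $u\ge u*u$ for a real function $u$, studied by Carlen, Jauslin, Lieb and Loss \cite{cjll}. They show that an integrable $u$ has an infinite first moment if $\int u=1/2$, which is the black centre. They also show that exponential moments can be finite if $\int u<1/2$.

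Andreev and Dremin \cite{ad} replaced one amplitude in (\ref{unit}) by its Gaussian form in the cone. With the real part included \cite{dn,drem}, the resulting linear equation has a purely exponential leading solution whose slope is
\begin{equation}
a^2=2B\ln\frac{Z}{1+\rho_0\rho_l},\qquad Z=\frac{4\pi B}{\sigma_t}. \label{lin}
\end{equation}
Here $B$ is the cone slope, $\sigma_t$ is the total cross section, and $\rho_0$, $\rho_l$ are the ratios of real to imaginary parts inside and outside the cone. The fit at 7 TeV has $Z\approx1$, $\rho_0=0.14$ and $\rho_l\approx-2$ \cite{dn}. A $t$-dependent ratio was considered in \cite{d12}, still within the linear approximation.

The rigorous large-angle lower bounds of \cite{cm} are of a different kind. They rest on analyticity and do not involve the overlap function. I am not aware of an earlier solution of the nonlinear problem with an unrestricted real part.

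The results of this paper are the following.

\medskip
{\bf 1. Bounds at any energy.} {\it Let $f$ obey (\ref{unit}) and (\ref{pw}), with no further assumption on $f$ or $\varphi$. Let $0<L\le\pi p/2$ and $a'\ge a\ge0$. Then
\begin{equation}
G_L(ia)\le1+\pi^2N(a')^2e^{-(a'-a)L}. \label{r1a}
\end{equation}
If $L=2Q$ and $G_{2Q}(ia)>1$, then
\begin{equation}
\sigma(Q)\ge\frac{4}{\pi Q^2}\Big(\sqrt{G_{2Q}(ia)}-1\Big)^2e^{-4aQ}. \label{r1b}
\end{equation}
Both bounds also hold at $p=\infty$.}

\medskip
In statements 2--4 we take $p=\infty$ and fix a narrow $G$.

\medskip
{\bf 2. The allowed slopes.} {\it Every solution has slope at most $a_*$. Conversely, for every finite $a$ with $0<a\le a_*$ there is a solution with
\begin{equation}
f(q)=(C+o(1))\,q^{-\gamma}e^{-aq},\qquad q\to\infty,\quad C\ne0, \label{tail}
\end{equation}
and the phase of $C$ can be prescribed at will. In this solution $\gamma=2$, unless $ia$ is a multiple zero of $1-G$.}

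\medskip
{\bf 3. The smallest tail.} {\it Let $\sigma_{\min}(Q)$ be the infimum of $\sigma(Q)$ over all solutions. Then}
\begin{equation}
\lim_{Q\to\infty}Q^{-1}\ln\sigma_{\min}(Q)=-4a_* . \label{r3}
\end{equation}

{\bf 4. The exact slope relation.} {\it If a solution has the form (\ref{tail}) with $a>0$ and real $\gamma$, then $\gamma>3/2$ and}
\begin{equation}
{\rm Im}\big[C\,\overline{S(ia)}\big]=0 . \label{r4}
\end{equation}

{\bf 5. Darkness flattens the tail.} {\it At any energy, if $\varphi\ge0$ for $q\le L\le\pi p/2$ and $g_L=4\int_{q\le L}\varphi\,d^2q>0$, then
\begin{equation}
G_L(ia)\ge g_L+\frac{\pi g_L^2a^2}{2\sigma_{in}} . \label{r5a}
\end{equation}
For a narrow $G$ with $\varphi\ge0$ and central darkness $g=G(0)>0$, every solution has slope at most
\begin{equation}
a_*\le\frac1g\sqrt{\frac{2\sigma_{in}(1-g)}{\pi}} , \label{r5b}
\end{equation}
and the slope $a_*$ is reached by a purely imaginary amplitude.}

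\medskip
Table 1 compares these statements with the linear theory.

\begin{center}
Table 1. The Orear tail for a narrow overlap function.

\medskip
\begin{tabular}{|l|l|l|}\hline
 & Linearized equation & Exact equation\\ \hline
Slope & fixed by $B,Z,\rho_0,\rho_l$ & any value in $(0,a_*]$\\
Upper limit on the slope & none as $\rho_0\rho_l\to-1$ & $a_*$ for every phase\\
Phase of the tail & fixed by the slope & free\\
Prefactor $q^{-\gamma}$ & $\gamma=0$ & $\gamma>3/2$\\ \hline
\end{tabular}
\end{center}

Several of the tools are classical. Imaginary frequencies occur in Krein's theory of evenly positive definite functions \cite{gv}. Section 5 adapts the Fej\'er--Riesz idea of sharing conjugate zeros between two factors. Section 6 uses the standard solution of a scalar Riemann--Hilbert problem \cite{musk}.

\section{Large angles at finite energy}

Let $w=w_a$ for $q\le L$ and $w=0$ otherwise. Let $W(q_1,q_2)$ be the azimuthal average of $w(q_{12})$. If $q_1+q_2\le L$, the cut-off plays no role and (\ref{add}) gives $W=w(q_1)w(q_2)$.

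Integrate (\ref{unit}) with $w$ and put $H=\int fw\,d^2q$. We get
\begin{equation}
\frac14G_L(ia)={\rm Im}H-|H|^2+\iint f(q_1)\bar f(q_2)\,\big[w(q_1)w(q_2)-W\big]\,d^2q_1d^2q_2 . \label{key}
\end{equation}
For every complex number $H$ one has ${\rm Im}H-|H|^2\le1/4$. This is why the real part drops out.

The bracket in (\ref{key}) vanishes unless $q_1+q_2>L$. In that region, by (\ref{wb}), each of its two terms lies between $0$ and
\[
\frac{\pi^2}{4}e^{a(q_1+q_2)}\le\frac{\pi^2}{4}e^{-(a'-a)L}e^{a'(q_1+q_2)} .
\]
The same expression bounds the modulus of their difference. This proves (\ref{r1a}).

Now let $L=2Q$. Split $f=f_<+f_>$ into its parts at $q\le Q$ and $q>Q$. Let $\varepsilon=\|f_>\|_2$, so that $\sigma(Q)=16\pi^2\varepsilon^2$. Define $\varphi_<={\rm Im}f_<-f_<*\bar f_<$. When (\ref{key}) is applied to $f_<$, the double integral is absent. Hence
\[
\int w\varphi_<\,d^2q\le\frac14 .
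\]
Let $k_l$ be the partial waves of $f_>$. Those of $\varphi-\varphi_<$ are
\[
{\rm Im}\,k_l-|h_l|^2+|h_l-k_l|^2={\rm Im}(\bar S_lk_l)+|k_l|^2 .
\]
By (\ref{pw}) and Parseval's identity, the first term on the right represents a function of norm at most $\varepsilon$. The second represents $f_>*\bar f_>$, which is bounded pointwise by $\varepsilon^2$ by the Schwarz inequality. Since $w\ge1$ on its support, $\int w\,d^2q\le\|w\|_2^2$. Thus
\[
\frac14G_{2Q}(ia)\le\frac14+\|w\|_2\,\varepsilon+\|w\|_2^2\,\varepsilon^2=\Big(\frac12+\|w\|_2\,\varepsilon\Big)^2 .
\]
The support of $w$ has area at most $4\pi Q^2$, so (\ref{wb}) gives $\|w\|_2^2\le\pi^3Q^2e^{4aQ}$. This proves (\ref{r1b}).

At $p=\infty$ the same steps apply with $S(b)$ in place of $S_l$. For identical particles, opposite directions are identified and $q$ is measured from the nearer beam direction. The proof is unchanged, because $w$ involves only distances up to $\pi p/2$.

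\section{The limiting slope}

From here to the end of Section 7, $p=\infty$ and $G$ is narrow.

Suppose that $N(a)$ is finite. Integrate (\ref{unit}) with $I_0(xq)$ and use (\ref{add}). All integrals converge absolutely, and
\begin{equation}
|S(ix)|^2=1-G(ix),\qquad 0\le x\le a . \label{imag}
\end{equation}
The left side is non-negative, so $a\le a_*$. This is the first half of statement 2.

For the converse we measure $b$ in some fixed unit and regard even functions of $b$ as functions of $z=b^2$. The strip $|{\rm Im}\,b|<c$ becomes a convex parabolic region $\Pi_c$. It meets the real axis along $(-c^2,\infty)$, and $b=ix$ corresponds to $z=-x^2$. ``Rapidly'' will mean faster than any power, as $z\to\infty$ in $\Pi_c$.

\medskip
{\it From singularities to tails.} For an even, rapidly decreasing $h$,
\[
f(q)=\frac1{4\pi}\int_{-\infty}^{\infty}h(b)H_0^{(1)}(qb)\,b\,db ,
\]
where the path passes above the origin. In the upper half-plane $|H_0^{(1)}(\zeta)|\le{\rm const}\,|\zeta|^{-1/2}e^{-{\rm Im}\,\zeta}$. If $h$ is analytic and rapidly decreasing in $\Pi_c$, we can move the path to ${\rm Im}\,b=c'<c$. For $q\ge1$ this gives
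\begin{equation}
|f(q)|\le{\rm const}\cdot e^{-c'q}\sup_{{\rm Im}\,b=c'}(1+|b|)^3|h(b)| . \label{shift}
\end{equation}

Suppose instead that $h$ has a cut along $z\le-a^2$, with $a<c'$. Suppose that near the cut $h=H_1+\sqrt{z+a^2}\,H_2$, with $H_1,H_2$ analytic. The path then wraps around the cut, and
\[
f(q)=-\frac1{\pi^2}\int_a^{c'}\sqrt{x^2-a^2}\,H_2(-x^2)K_0(qx)\,x\,dx+O(e^{-c'q}) .
\]
Let $H_2$ have a zero of order $m\ge0$ at $z=-a^2$. Watson's lemma gives (\ref{tail}) with
\begin{equation}
\gamma=2+m,\qquad C=c_mH_2^{(m)}(-a^2), \label{watson}
\end{equation}
where $c_m$ is real and non-zero. For example, $c_0=-a/2\pi$.

\medskip
{\it Removing the complex zeros.} Choose $c$ so that $1-G$ has no zero on the boundary of $\Pi_c$. Since $G\to0$, there are finitely many zeros inside. The non-real ones form conjugate pairs $z_j,\bar z_j$, listed with multiplicity. Define the entire functions
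\[
\vartheta_j(z)=\frac1{2i}\int_{\bar z_j}^{z_j}\frac{1-e^{v-z}}{z-v}\,dv,\qquad U(z)=\prod_j(z-z_j)e^{i\vartheta_j(z)},\qquad \tilde U(z)=\overline{U(\bar z)} .
\]
The integrals are taken along vertical segments, so each $\vartheta_j$ is real for real $z$. It follows that $U\tilde U=\prod_j(z-z_j)(z-\bar z_j)$. For large ${\rm Re}\,z$ it also follows that
\begin{equation}
\frac{U}{\tilde U}=\exp\Big(-\sum_j\int_{\bar z_j}^{z_j}\frac{e^{v-z}}{z-v}\,dv\Big)=1+O(e^{-{\rm Re}\,z}) . \label{UU}
\end{equation}
In particular, $U$ is polynomially bounded in $\Pi_c$.

The function $D=(1-G)/(U\tilde U)$ is analytic in $\Pi_c$ and has only real zeros. On the real axis it has the sign of $1-G$. Let
\[
E=\{x\in(-c^2,\infty):\ D(x)<0\} .
\]
This is a finite union of intervals lying to the left of $-a_*^2$.

Write $D=D_0\prod_k(z-x_k)^{m_k}$, where $D_0$ has no zeros and is positive on the real axis. The root $\sqrt D=\pm\sqrt{D_0}\prod_k(z-x_k)^{m_k/2}$, taken with principal branches, is analytic in $\Pi_c$ off the closure of $E$. Its values on the two sides of $E$ are opposite and purely imaginary. Put
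\begin{equation}
S_0=U\sqrt D .
\end{equation}
Then $|S_0|^2=1-G$ for $z\ge0$. By (\ref{UU}), $S_0^2=(1-G)U/\tilde U$ tends rapidly to 1. We fix the sign of the root so that $S_0\to1$. Thus $S_0$ defines a solution in which the real part has removed all non-real singularities from $\Pi_c$.

\medskip
{\it Prescribing the slope and the phase.} For real $\chi$ and $\Lambda>0$ let
\[
\delta(z)=\chi\,e^{-z-a^2}\,\frac{J_0(\Lambda\sqrt z)}{I_0(\Lambda a)} .
\]
This function is entire, real for real $z$, and rapidly decreasing. It satisfies $\delta(-a^2)=\chi$.

If $a=a_*<\infty$, take $c$ slightly above $a_*$. The zero of $1-G$ at $-a_*^2$ has odd order $2m+1$, and $E=(-c^2,-a_*^2)$. Put $S=S_0e^{i\delta}$. Near the cut, $S$ equals $\sqrt{z+a^2}$ times an analytic function with a zero of order $m$ at $-a^2$.

If $a<a_*$, take $a<c<a_*$. Then $E$ is empty and $S_0$ is analytic in $\Pi_c$. For $\kappa>0$ put
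\begin{equation}
S=S_0\exp\big(i\delta(z)+i\kappa\sqrt{z+a^2}\,e^{-z}\big) . \label{fam}
\end{equation}
Here
\[
H_2=S_0e^{i\delta}\,\frac{\sin\big(\kappa\sqrt{z+a^2}\,e^{-z}\big)}{2\sqrt{z+a^2}}
\]
is analytic. It vanishes at $-a^2$ to the same order $m$ as $S_0$, which is half the order of the zero of $1-G$ there.

In both cases $|S|^2=1-G$ for real $b$, and $S\to1$ rapidly. Eq.~(\ref{watson}) gives the tail (\ref{tail}). The constant $C$ is $e^{i\chi}$ times a non-zero number independent of $\chi$. Statement 2 is proved.

\section{The smallest tail}

A single solution with slope $a_*$ and the form (\ref{tail}) has $\sigma(Q)=\exp(-2a_*Q+o(Q))$. We now show that a phase adapted to the given $Q$ can double this exponent and can do no more.

If $a_*=\infty$, Eq.~(\ref{r3}) follows from statement 2. So let $a_*<\infty$.

For $a$ slightly above $a_*$ we have $G_{2Q}(ia)\to G(ia)>1$ as $Q\to\infty$. Eq.~(\ref{r1b}) then shows that the lower limit in (\ref{r3}) is at least $-4a_*$.

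For the opposite inequality, fix $0<\beta<1$ and choose $c>c'>2a_*/\beta$. Take $U$, $D$ and $E$ from Section 5. Constants below do not depend on $Q$. Put
\[
Q'=(1-\beta)Q,\qquad K=2\sup_E|D|^{1/2},\qquad \mu=\frac{K}{I_0(a_*Q')},\qquad M(z)=\mu J_0(Q'\sqrt z)\,e^{-z} .
\]
On $E$ we have $z=-x^2$ with $x\ge a_*$. Therefore $M\ge K\ge2|D|^{1/2}$ there.

Consider $T=\sqrt D+iM$. Its boundary values $T_+$ and $T_-$ above and below $E$ are $i(M+|D|^{1/2})$ and $i(M-|D|^{1/2})$, in one order or the other. So $j=\ln(T_+/T_-)$ is real and $|j|\le\ln3$. The function $j$ vanishes at the zeros of $D$. Extended by zero off $E$, it is H\"older continuous on $(-c^2,\infty)$. Define
\[
\Theta(z)=\frac1{2\pi i}\int_E\frac{j(x)\,e^{x-z}}{x-z}\,dx,\qquad S_1=U\,T\,e^{-\Theta} .
\]
By the Plemelj formula \cite{musk}, $\Theta$ has continuous boundary values and $\Theta_+-\Theta_-=j$. The jumps of $T$ and $e^{-\Theta}$ cancel. Hence $S_1$ is continuous across the real axis and is analytic in all of $\Pi_c$.

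Next we bound $\Theta$ uniformly in $Q$. Split its kernel as
\[
\frac1{x-z}+\frac{e^{x-z}-1}{x-z} .
\]
The first part contributes a Poisson integral of $j$ to ${\rm Re}\,\Theta$, of modulus at most $\frac12\ln3$. The second part is bounded for $x\in E$ and $z\in\Pi_c$. Thus $|{\rm Re}\,\Theta|\le{\rm const}$. Directly from the definition, $|\Theta|\le{\rm const}\cdot e^{-{\rm Re}\,z}$ for ${\rm Re}\,z\ge1$.

We also have $\mu\le K$ and $|J_0(Q'b)|\le e^{Q'|{\rm Im}\,b|}$. On the line ${\rm Im}\,b=c'$ it follows that
\[
|S_1-1|\le|S_0e^{-\Theta}-1|+|UMe^{-\Theta}|\le{\rm const}\cdot e^{c'Q'}(1+|b|)^{-3} .
\]
By (\ref{shift}), the amplitude $f_1$ that corresponds to $S_1$ obeys $|f_1|\le{\rm const}\cdot e^{-c'(q-Q')}$. Consequently, for large $Q$,
\begin{equation}
\int_{q>Q}|f_1|^2d^2q\le{\rm const}\cdot Qe^{-2c'\beta Q}\le{\rm const}\cdot e^{-4a_*Q} . \label{f1}
\end{equation}

It remains to correct the modulus of $S_1$. For real $b$, both $M$ and $\sqrt D$ are real and $\Theta$ is purely imaginary. So
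\[
|S_1|^2=1-G+|U|^2M^2 .
\]
The function $S=S_1\sqrt{1-G}/|S_1|$ defines an exact solution $f$. Since $1-G$ is bounded away from zero for real $b$,
\[
|S-S_1|\le\frac{|U|^2M^2}{2\sqrt{1-G}}\le{\rm const}\cdot\mu^2e^{-b^2} .
\]
Parseval's identity gives $\|f-f_1\|_2^2\le{\rm const}\cdot\mu^4$. Together with (\ref{f1}), this yields
\[
\sigma(Q)\le\exp\big(-4a_*(1-\beta)Q+o(Q)\big) .
\]
Letting $\beta\to0$ completes the proof of statement 3. In particular, the factor 4 in the exponent of (\ref{r1b}) cannot be reduced.

\section{Orear region and its phase}

Let a solution have the form (\ref{tail}). Eq.~(\ref{imag}) holds for $x<a$. Its right side and all derivatives of that side stay bounded as $x\uparrow a$.

The function $I_0^{(k)}(y)$ is positive and behaves as $e^y/\sqrt{2\pi y}$ at large $y$. So the $k$-th derivative of $h(ix)$ with respect to $x$ is an integral over $q$ whose integrand, at large $q$, is asymptotic to
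\[
C\sqrt{2\pi/x}\;q^{k+1/2-\gamma}e^{-(a-x)q} .
\]
Let $n\ge0$ be the least integer with $n\ge\gamma-3/2$. The derivatives of order below $n$ have finite limits at $x=a$. The $n$-th derivative equals $(C+o(1))R(x)$, where $R(x)$ is real and tends to $+\infty$.

If $n=0$, then $|S(ix)|\to\infty$, which contradicts (\ref{imag}). Hence $n\ge1$, that is, $\gamma>3/2$, and $S(ia)$ is finite. The $n$-th derivative of the left side of (\ref{imag}) is
\[
-4\,{\rm Im}\big[C\,\overline{S(ia)}\big]R(x)+o(R(x)) .
\]
It can be bounded only if (\ref{r4}) holds. Statement 4 is proved.

The purely exponential solution of the linear theory has $\gamma=0$. It may describe a finite range of $q$, but it is not the tail of any solution of (\ref{unit}) with a narrow overlap function.

Eq.~(\ref{r4}) also shows where the linear slope formula comes from. For ${\rm Im}\,C\ne0$ and $\rho_l={\rm Re}\,C/{\rm Im}\,C$, it reads
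\begin{equation}
2\,{\rm Im}\,h(ia)+2\rho_l\,{\rm Re}\,h(ia)=1 . \label{exact}
\end{equation}
If $h$ is replaced here by the cone approximation
\[
h_{\rm cone}(b)=\frac{i+\rho_0}{2Z}\,e^{-b^2/2B},
\]
the result is exactly (\ref{lin}). However, the cone constrains $h$ at real $b$, whereas (\ref{exact}) needs $h$ at $b=ia$. The following example shows that this replacement does not follow from unitarity.

Take $\rho_0\ne0$ and $1+\rho_0^2\le2Z$, as is the case at 7 TeV. The amplitude $h_{\rm cone}$ is itself an exact solution, with the narrow overlap function
\[
G=\frac2Z\,e^{-b^2/2B}-\frac{1+\rho_0^2}{Z^2}\,e^{-b^2/B} .
\]
It has no Orear tail, and $a_*=\infty$. Now use $S_0=1+2ih_{\rm cone}$ in (\ref{fam}). For any $a>0$ and any $\rho_l$ we obtain a solution with the same $G$, with slope $a$, and with ratio $\rho_l$ in the tail. For real $b$ it satisfies
\[
|h-h_{\rm cone}|\le{\rm const}\cdot\Big(\kappa+\frac1{I_0(\Lambda a)}\Big)e^{-b^2/2} .
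\]
For small $\kappa$ and large $\Lambda$, the amplitude is uniformly as close to the Gaussian as we wish. So are its values of $\sigma_t$, $B$ and $\rho_0$. The price is that the asymptotic form sets in at larger $q$.

Thus unitarity, a Gaussian cone and a narrow overlap function impose no relation between the asymptotic slope and phase. The value $\rho_l\approx-2$ depends on the extra assumption $h(ia)\approx h_{\rm cone}(ia)$. A model with another value of $\rho_l$ is not in conflict with unitarity for that reason.

\section{Proton darkness}

We return to arbitrary $p$. Since $\varphi_l\ge0$ and $|P_l|\le1$, we have $|\varphi(q)|\le\varphi(0)=\sigma_{in}/16\pi^2$. At $p=\infty$ the same follows from $G\ge0$.

Suppose that $\varphi\ge0$ for $q\le L$. The region $q\le r$ has area at most $\pi r^2$, so it contributes at most $\pi r^2\varphi(0)$ to the integral of $\varphi$. Therefore
\[
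\int_{q\le L}q^2\varphi\,d^2q\ge\int_0^\infty\max\Big(\frac{g_L}4-\pi r^2\varphi(0),\,0\Big)\,d(r^2)=\frac{\pi g_L^2}{2\sigma_{in}} .
\]
By (\ref{wb}), $w_a\ge1+a^2q^2/4$. This gives (\ref{r5a}).

For a narrow $G$ with $\varphi\ge0$, let $L\to\infty$. Then (\ref{r5b}) follows from (\ref{astar}) and statement 2. Moreover,
\[
|G(b)|\le G(i\,{\rm Im}\,b)<1\qquad\mbox{for}\quad|{\rm Im}\,b|<a_* .
\]
The purely imaginary solution $h=\frac i2(1-\sqrt{1-G})$ is therefore analytic in this strip. By (\ref{shift}) its slope is $a_*$. Statement 5 is proved.

So, when $\varphi\ge0$, no real part can increase the slope. For $G=ge^{-b^2/R^2}$, the slope $R\sqrt{\ln(1/g)}$ of the purely imaginary solution is the largest possible over all phases.

The fully black centre, $g=1$, is covered by statement 1. Let $p=\infty$, and let $\varphi\ge0$ fall faster than any exponential. Taking $a=1/Q$ in (\ref{r5a}) and (\ref{r1b}) gives
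\[
\sigma(Q)\ge{\rm const}\cdot Q^{-6}
\]
for large $Q$. An Orear law is then impossible for every phase.

As an illustration, take the 7 TeV values $\sigma_{in}=73.5\ {\rm mb}\approx189\ {\rm GeV}^{-2}$ and $B=20.1\ {\rm GeV}^{-2}$ from \cite{drem}. The fit of \cite{dn} corresponds to $a\approx3.6\ {\rm GeV}^{-1}$. If this is treated as the asymptotic slope, (\ref{r5b}) requires $g\le0.91$. A darker centre, such as the almost black one reported in \cite{drem}, then forces $\varphi$ to be negative somewhere. This excludes every narrow profile $G(b)$ that is a positive superposition of centred Gaussians. It agrees with the change of sign of $\varphi$ found in \cite{dn} for two particular choices of the phase. The estimate is only indicative, since the measured exponential covers a finite range. For a finite range the rigorous statement is (\ref{r1b}).

\section{Conclusions}

For a narrow overlap function, one number $a_*$ determines both the largest Orear slope and the exponent of the smallest large-$q$ cross section, whatever the real part. Below that limit, unitarity leaves the slope and the phase of the tail free. In this sense the discrepancy noted in \cite{drem} is removed: the large negative ratio is a feature of the cone approximation and is not imposed by unitarity. What unitarity does impose is that a proton with a steep Orear tail can be nearly black only if its overlap function changes sign.

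All of this concerns a single energy. Crossing and dispersion relations in $s$ were not used. They are known to restrict the real part \cite{mart}, and they may exclude some of the solutions constructed here. They cannot weaken the bounds. The actual phase in the Orear region at the LHC is not determined by these arguments.

\end{document}
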